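\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}

\newcommand{\OPT}{\operatorname{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Combinatorial Proof of the Bicriteria Approximation\\
for the Reordering Buffer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reordering buffer problem (RBP) asks for the shortest route on which a
server can visit a sequence of requests in a metric space, if it reads the
requests in order and never holds more than $k$ unserved ones. Barman, Chawla
and Umboh (2012) proved that on a weighted tree, a buffer of capacity $4k+1$
suffices to come within a factor of $9$ of this optimum in polynomial time.
Their proof passes through two linear programs and rounds each of them.

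We give a short, self-contained proof of their theorem, with the same constants
and no linear programming. Requests make payments to edges, and each edge that
is paid off contributes at most two detours to the route. The analysis consists
of one induction along a path and one charging argument.
\end{abstract}

\section{Introduction}

In the reordering buffer problem (RBP), requests located in a metric space are
read one after another into a buffer of capacity $k$. A server removes a request
from the buffer by moving to its location. All requests must eventually be
removed, and the cost is the distance that the server covers. The problem models
devices that save work by postponing a few jobs, such as a disk arm or a paint
shop~\cite{RSW}.

RBP is NP-hard even on the uniform metric~\cite{CMSS}, where a constant-factor
approximation is known~\cite{AR}. For other metrics it helps to give the
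algorithm more room. Let $\OPT$ be the optimal cost with capacity $k$. An
\emph{$(\alpha,\beta)$-bicriteria approximation} is a polynomial-time algorithm
whose solution has cost at most $\alpha\OPT$ and fits in a buffer of capacity
$\beta k$. Barman, Chawla and Umboh~\cite{BCU} gave an offline
$(9,4+\frac1k)$-bicriteria approximation for weighted trees, and deduced an
$(O(\log n),4+\frac1k)$-bicriteria approximation for $n$ requests in any metric.

We reprove both results (Theorems~\ref{thm:trees} and~\ref{thm:general}) by an
elementary argument. The proof for trees uses no outside result. The extension
to general metrics uses tree embeddings~\cite{FRT}, as it does in~\cite{BCU}.

\paragraph{Other Related Work:}
Most work on RBP, beginning with that of R\"acke et al.~\cite{RSW}, concerns
online algorithms. On the uniform metric, Englert and Westermann~\cite{EW}
obtained ratio $4$ against an optimum whose buffer is four times smaller.
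Englert et al.~\cite{ERW} introduced the algorithm \textsc{Pay} for trees, and
Englert and R\"acke~\cite{ER} improved the ratio to $O(\log D+\log k)$ on trees
of hop-diameter $D$. Kohler and R\"acke~\cite{KR} obtained ratio
$O(\log\Delta+\min\{\log N,\log k\})$ on $N$-point metrics of aspect ratio
$\Delta$. Extra buffer space cannot in general be given back cheaply: on a line
of $N$ evenly spaced points, shrinking the buffer by a constant factor can raise
the optimum by a factor of $\Omega(\min\{k,\log N\})$~\cite{BCU,Downscaling}.

A related offline problem is multi-level aggregation with deadlines, in which
requests come with given time intervals and are served from a fixed root.
Becchetti et al.~\cite{Becchetti} found a $2$-approximation by LP rounding, and
Bienkowski et al.~\cite[Section~8]{MLAP} found a combinatorial one.

\paragraph{Techniques:}
We keep the outer frame of~\cite{BCU}. The input is cut into windows, each
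window has a terminal that the optimal server must visit, and each request
receives an interval of windows in which it is to be served. In~\cite{BCU} these
intervals come from a fractional solution of a linear program. To show that they
can be met cheaply, that proof bounds the integrality gap of a second linear
program. It does so by passing to a bidirected formulation, building minimal
hitting sets along a precedence relation on arcs, and comparing them with
packings of disjoint intervals.

Here a single greedy process produces both the intervals and a certificate that
they can be met cheaply. Each request pays toward the edges between itself and
the terminal of its window. An edge that has collected its own length is
\emph{marked} and starts again from zero. A request stops paying, and its
interval ends, once every edge of its path has been marked since it arrived.
Payments to edges are borrowed from \textsc{Pay}~\cite{ERW}, where an edge stays
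paid until the server uses it. What is new is that the process ignores the
server: the edges of a path may be marked at different times and in any order.
As a result, each edge can be charged to the optimum on its own.

To obtain a route, we move each mark to the nearest earlier and the nearest
later window in which the server reaches the edge. This works outward from the
terminals and loses a factor of two, like the rounding in~\cite{BCU}. For a
fixed root, the same idea underlies the analysis of the level-by-level algorithm
of~\cite{MLAP}. Sorting the marks once makes it work with moving terminals.

\section{Notation}

Until Theorem~\ref{thm:general}, the metric is a tree $G=(V,E)$ with edge
lengths $d_e\ge0$. The server starts at $v_0$, and request $j\in[n]$ lies at the
vertex $p_j$. We may assume that $1\le k\le n$. We may also assume that
$n=(2k+1)m$ for an integer $m$, since placing extra requests at $v_0$ at the
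front of the input does not change $\OPT$. Split the input into consecutive
\emph{windows} $W_1,\dots,W_m$ of $2k+1$ requests each, and define $w(j)$ by
$j\in W_{w(j)}$.

Fix an optimal server with capacity $k$. Cut its run just before it reads the
first request of each of $W_2,\dots,W_m$, and call the $m$ pieces \emph{time
windows}. At the end of time window $i$, this server has read exactly
$W_1\cup\dots\cup W_i$. At most $k$ of these requests are then unserved, and
none is if $i=m$.

\section{Reduction to Edge Marking}

This section reduces RBP to a problem with no connectivity constraint. We start
from the terminals of~\cite{BCU}. Root $G$ at $v_0$. For $i\in[m]$, let the
\emph{terminal} $v_i$ be a deepest vertex whose subtree holds at least $k+1$
requests of $W_i$, and let $P_i$ be the path from $v_{i-1}$ to $v_i$.

\begin{lemma}\label{lem:terminals}
The optimal server visits $v_i$ in time window $i$. In particular, the paths
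$P_1,\dots,P_m$ have total length at most $\OPT$.
\end{lemma}

\begin{proof}
By the choice of $v_i$ and because $|W_i|=2k+1$, every component of $G-v_i$
holds at most $k$ requests of $W_i$. The optimal server serves at least $k+1$
requests of $W_i$ in time window $i$, so it cannot avoid $v_i$.
\end{proof}

Let $R_j$ be the path from $v_{w(j)}$ to $p_j$.

\begin{definition}[Marking]\label{def:marking}
A \emph{marking} consists of a set $M\subseteq E\times[m]$ of \emph{marks} and,
for each request $j$, a nonempty interval $\Gamma(j)=[w(j),h(j)]\subseteq[m]$,
such that:
\begin{enumerate}
\item for every request $j$ and edge $e\in R_j$, there is a mark $(e,i)$ with
  $i\in\Gamma(j)$;
\item for every $i$, at most $2k$ requests satisfy $w(j)\le i<h(j)$.
\end{enumerate}
Its \emph{length} is $d(M)=\sum_{(e,i)\in M}d_e$.
\end{definition}

The \emph{far side} of a mark $(e,i)$ is the component of $G-e$ that does not
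contain $v_i$. The \emph{size} of the mark is the number of vertices on its far
side. Algorithm~\ref{alg:server} turns a marking into a solution by inserting
detours into the paths $P_i$.

\begin{algorithm}[ht]
\caption{Detour server}\label{alg:server}
\begin{algorithmic}[1]
\STATE Initialize the walk $Q_i$ to $P_i$, for all $i\in[m]$
\FOR{each mark $(e,i)$, in order of non-increasing size}
  \STATE Write $e=\{u,u'\}$ with $u'$ on the far side
  \STATE Find the largest $l\le i$ and the smallest $l\ge i$ for which $Q_l$
    currently visits $u$
  \STATE For each of these that exists, replace one occurrence of $u$ in $Q_l$
    by the detour $u,u',u$
\ENDFOR
\FOR{$i=1,\dots,m$}
  \STATE Read $W_i$, then follow $Q_i$, serving all buffered requests at its
    vertices
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:server}
Given a marking, Algorithm~\ref{alg:server} serves all requests with a buffer of
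capacity $4k+1$ and at cost at most $\OPT+4d(M)$.
\end{lemma}

\begin{proof}
A mark $(e,i)$ causes at most two detours, each of length $2d_e$. With
Lemma~\ref{lem:terminals}, this gives the bound on the cost.

Fix a request $j$, and let $Q$ be the concatenation of the $Q_l$ with
$l\in\Gamma(j)$. Throughout the first loop, $Q$ is a walk that visits $v_l$ for
all $l\in\Gamma(j)$, and it only grows. We show that it eventually visits $p_j$.

Let $u_0=v_{w(j)},u_1,\dots,u_r=p_j$ be the vertices of $R_j$. For $t\ge1$ let
$s_t$ be the number of vertices on $u_t$'s side of the edge $\{u_{t-1},u_t\}$,
and let $s_0=|V|$. Then $s_0>s_1>\dots>s_r$. We claim that \emph{$Q$ visits
$u_t$ as soon as all marks of size at least $s_t$ have been processed}.

For $t=0$ this holds from the start. Let $t\ge1$. By induction, $Q$ visits
$u_{t-1}$ before any mark of size $s_t$ or less is processed. By condition~1,
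the edge $e=\{u_{t-1},u_t\}$ has a mark $(e,i)$ with $i\in\Gamma(j)$.
\begin{itemize}
\item Suppose $v_i$ is on $u_t$'s side of $e$. Since $Q$ visits both $u_{t-1}$
  and $v_i$, it already visits $u_t$.
\item Otherwise $u_t$ is on the far side of the mark, whose size is therefore
  $s_t$. When the mark is processed, $Q_{l'}$ visits $u_{t-1}$ for some
  $l'\in\Gamma(j)$. One of the indices found in line~4 thus lies between $l'$
  and $i$, inclusive, and hence in $\Gamma(j)$. Its detour takes $Q$ to $u_t$.
\end{itemize}
This proves the claim.

Taking $t=r$, we see that the second loop serves $j$ by the end of iteration
$h(j)$. By condition~2, each iteration leaves at most $2k$ requests in the
buffer, and the next one adds $2k+1$.
\end{proof}

\section{Constructing a Short Marking}

Algorithm~\ref{alg:mark} creates marks in rounds $i=1,\dots,m$, keeping a
balance $b_e\in[0,d_e]$ for each edge. At any moment of round $i$, a request $j$
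with $w(j)\le i$ \emph{needs} an edge $e\in R_j$ if there is not yet a mark
$(e,l)$ with $l\ge w(j)$. A request is \emph{active} if it needs some edge. We
call one pass through the while loop a \emph{step}.

\begin{algorithm}[ht]
\caption{Greedy marking}\label{alg:mark}
\begin{algorithmic}[1]
\STATE $M\gets\emptyset$, and $b_e\gets0$ for all $e\in E$
\FOR{$i=1,\dots,m$}
  \WHILE{more than $2k$ requests are active, or $i=m$ and some request is active}
    \STATE Each active request picks any one edge that it needs
    \STATE Each pays $\delta$ into the balance of its edge, for the largest
      common $\delta\ge0$ that keeps all $b_e\le d_e$
    \STATE Take a picked edge $e$ with $b_e=d_e$, add $(e,i)$ to $M$, and reset
      $b_e\gets0$
  \ENDWHILE
\ENDFOR
\STATE For each $j$, let $h(j)$ be the first round $i\ge w(j)$ at whose end $j$
  is not active
\end{algorithmic}
\end{algorithm}

An edge marked in round $i$ is needed by no request for the rest of that round,
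so there are at most $m|E|$ steps.\footnote{For rational lengths, a step
multiplies the common denominator of the lengths and balances by at most $n$, so
all numbers have polynomially many bits.} No request is active at the end of
round $m$, so $h$ is well defined. The result is a marking: condition~1 holds
because $j$ is not active at the end of round $h(j)$, and condition~2 holds
because every round ends with at most $2k$ active requests.

\begin{lemma}\label{lem:length}
The marking found by Algorithm~\ref{alg:mark} satisfies $d(M)\le2\OPT$.
\end{lemma}

\begin{proof}
Each mark $(e,i)$ uses up a balance of $d_e$, so $d(M)$ is at most the total
amount paid. Call a payment by $j$ in round $i$ \emph{late} if the optimal
server has served $j$ by the end of time window $i$. In a step of round $i<m$,
more than $2k$ requests of $W_1\cup\dots\cup W_i$ pay equal amounts, and all but
at most $k$ of these payments are late. In round $m$ every payment is late. So
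at least half of the total amount is late, and it suffices to bound the late
payments by $\OPT$.

Consider a late payment by $j$ to $e$ in round $i$. During time windows
$w(j),\dots,i$, the optimal server visits $p_j$ and, by
Lemma~\ref{lem:terminals}, also $v_{w(j)}$. Since $e\in R_j$, it traverses $e$
in some time window $l$ with $w(j)\le l\le i$. Charge the payment to the pair
$(e,l)$.

When this payment is made, round $l$ has begun. Moreover, $j$ needs $e$ and
$w(j)\le l$, so $b_e$ has not been reset since round $l$ began. Thus all
payments charged to $(e,l)$ accumulate in $b_e$ with no reset between them, and
they sum to at most $d_e$. A pair $(e,l)$ is charged only if the optimal server
traverses $e$ in time window $l$, so the charges sum to at most $\OPT$.
\end{proof}

Run Algorithm~\ref{alg:mark} and pass its marking to Algorithm~\ref{alg:server}.
Both take polynomial time. By Lemmas~\ref{lem:server} and~\ref{lem:length}, the
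solution fits in a buffer of capacity $4k+1$ and costs at most
$\OPT+4\cdot2\OPT=9\OPT$. This proves the main theorem of~\cite{BCU}.

\begin{theorem}\label{thm:trees}
Offline RBP on weighted trees has a deterministic
$\left(9,4+\frac1k\right)$-bicriteria approximation.
\end{theorem}

For general metrics we use the theorem of Fakcharoenphol, Rao and
Talwar~\cite{FRT}. Given a metric $d$ on $N$ points, one can sample in
polynomial time a weighted tree $T$, whose vertices include these points, such
that every pair of points $x,y$ satisfies $d_T(x,y)\ge d(x,y)$ always and
$\mathbf{E}[d_T(x,y)]\le O(\log N)\,d(x,y)$.

\begin{theorem}\label{thm:general}
Offline RBP on general metrics has a randomized
$\left(O(\log n),4+\frac1k\right)$-bicriteria approximation. The buffer bound
always holds, and the cost bound holds in expectation.
\end{theorem}

\begin{proof}
Sample $T$ for the at most $n+1$ points $v_0,p_1,\dots,p_n$, and serve the
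requests in the order that Theorem~\ref{thm:trees} finds on $T$. The buffer
capacity that an order requires does not depend on the metric. So capacity
$4k+1$ suffices, and since $d\le d_T$ the cost is at most $9\OPT_T$, where
$\OPT_T$ is the optimum on $T$ with capacity $k$. Using on $T$ an order that is
optimal for $d$ gives $\mathbf{E}[\OPT_T]\le O(\log n)\OPT$.
\end{proof}

\end{document}
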